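\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Conf}{\mathfrak{C}}
\newcommand{\Obs}{\mathfrak{O}}
\newcommand{\Del}{\mathfrak{Del}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Contr}{\mathsf{Man}_{\mathrm{ctr}}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ab}{\mathsf{Ab}}

\title{A short proof of the local-to-global theorem\\ in Abelian gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benini, Schenkel and Szabo that homotopy limits and colimits over contractible open sets produce the global configurations and observables of Abelian gauge theory. The transition data in the homotopy limit are ratios of discontinuous functions, and these functions supply both the Deligne cocycle and the principal bundle. The character dual of the homotopy colimit is a homotopy limit, so the statements about observables need no separate calculation. The method also shows that gauge invariant observables separate gauge equivalence classes.
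\end{abstract}

\paragraph*{Keywords:} Abelian gauge theory, Deligne complex, homotopy (co)limits, character groups
\paragraph*{MSC 2020:} 70S15, 81T13, 55U15

\tableofcontents

\section{Introduction and summary}

On a contractible manifold $U$, a gauge field with structure group $\T=U(1)$ is just a one-form and a gauge transformation is just a $\T$-valued function. Together they form a two-term chain complex $\Conf(U)$. Integration against compactly supported forms gives a second two-term complex $\Obs(U)$, whose elements are observables. On a general manifold $M$ this description misses the non-trivial bundles. Benini, Schenkel and Szabo \cite{BSS15} proposed to recover the global theory from the local one by setting
\begin{equation}\label{eq:ext}
\Conf^\ext(M):=\operatorname*{holim}_{U\in\D(M)^\op}\Conf(U)~,\qquad
\Obs^\ext(M):=\operatorname*{hocolim}_{U\in\D(M)}\Obs(U)~,
\end{equation}
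where $\D(M)$ is the set of contractible open subsets of $M$, ordered by inclusion.

Let $\Man$ be the category of oriented $m$-manifolds and orientation preserving open embeddings, and let $\Contr$ be the full subcategory of contractible manifolds. The main theorem of \cite{BSS15}, which occupies Sections 3 and 4 of that paper, consists of the following statements.
\begin{itemize}\itshape
\item[\upshape(I)] The formulas \eqref{eq:ext} define functors $\Conf^\ext:\Man^\op\to\Ch_{\geq0}(\Ab)$ and $\Obs^\ext:\Man\to\Ch_{\leq0}(\Ab)$.
\item[\upshape(II)] The complex $\Conf^\ext(M)$ is isomorphic to the Deligne complex of the cover $\D(M)$. Its homology in degree $1$ is $H^0(M,\T)$. Its homology in degree $0$ is the group $\widehat H^2(M;\Z)$ of isomorphism classes of principal $\T$-bundles with connection.
\item[\upshape(III)] On $\Contr$ there are natural quasi-isomorphisms $\eta:\Conf\to\Conf^\ext$ and $\zeta:\Obs^\ext\to\Obs$.
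\item[\upshape(IV)] The local pairings induce a natural, grading-preserving bi-character $\Obs^\ext(M)\times\Conf^\ext(M)\to\T$. The two differentials are adjoint for it, and the observables separate the configurations.
\end{itemize}

The original proof of (II) builds a transition function on each intersection $U\cap V$ by gluing over a cover of $U\cap V$, and checks compatibility on further covers of the overlaps. The cocycle identities must then be verified for the glued functions. Observables are treated by a second calculation: $\Obs^\ext(M)$ is presented by generators and relations, a second chain homotopy is written down, and the pairing is defined on three kinds of generators and checked against the relations, the differentials and the morphisms. Today one can also obtain the homology in (II) from the general theorem that a hypersheaf is determined by its values on any basis \cite{Aok23,DHS25}. That route uses $\infty$-categorical descent theory, and it gives a weak equivalence in place of an isomorphism of complexes.

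In this paper we replace the gluing and the second calculation by one identity each:
\begin{equation}\label{eq:two}
g_{UV}=h_V/h_U~,\qquad (\Obs^\ext)^\vee=(\Obs^\vee)^\ext~.
\end{equation}
The first says that the transition functions in $\Conf^\ext(M)$, which are given only for $U\subseteq V$, are ratios of possibly discontinuous functions $h_U:U\to\T$. These ratios make sense for all pairs $U,V$, and they form a cocycle automatically. In the second identity ${}^\vee$ denotes the complex of \emph{all} characters, smooth or not. It turns the statement about $\zeta$ into the statement about $\eta$, and it reduces (IV) to the fact that a product of injective maps is injective. Apart from calculus on manifolds, we use only that $\T$ is compact and divisible.

The ingredients have classical origins. Discontinuous sections are a device of Godement \cite{God58}. Triviality of cocycles on directed posets is familiar from the work of Roberts, Ruzzi and Vasselli \cite{RRV09}, who relate cocycles on $\D(M)$ with constant coefficients to flat bundles. The principle that maps out of a homotopy colimit form a homotopy limit is due to Bousfield and Kan \cite[Chapter XII]{BK72}, and testing exactness on character groups is standard, see e.g.\ \cite[Section 3.2]{Wei94}. From \cite{BSS15} we take the definitions and the comparison maps. The local expression \eqref{eq:smooth} also appears there, and the contraction in Subsection \ref{sub:eta} is essentially their first chain homotopy. No result of that paper is assumed.

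The paper is organized as follows. In Section \ref{sec:local} we describe the local theory as an injective map $\Conf\to\Obs^\vee$. In Section \ref{sec:conf} we prove the statements about configurations, and in Section \ref{sec:obs} we deduce those about observables. The final subsection, which is not needed for (I)--(IV), shows that the separation in (IV) persists in homology of degree $0$. Appendix \ref{app} matches our signs with those of \cite{BSS15}.

\section{Local configurations and their characters}\label{sec:local}

\subsection{Character complexes}

For an Abelian group $Y$ we put $Y^\vee:=\mathrm{Hom}(Y,\T)$, with no continuity condition. For a chain complex $(Y,\delta^*)$ we put $(Y^\vee)_n:=(Y_{-n})^\vee$ and $\delta\lambda:=\lambda\circ\delta^*$. Since $\T$ is divisible, characters extend from subgroups. Hence ${}^\vee$ is exact, and there are natural isomorphisms
\begin{equation}\label{eq:exact}
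H_n(Y^\vee)\cong H_{-n}(Y)^\vee~.
\end{equation}
Extending from a cyclic subgroup, we also see that every non-zero group has a non-trivial character. Applied to kernels and cokernels in homology, this shows that \emph{a chain map is a quasi-isomorphism whenever its dual is one}.

\subsection{Abelian gauge theory on contractible manifolds}

For $U$ in $\Contr$, the configurations and observables are
\begin{subequations}
\begin{align}
\Conf(U)&:=\big(C^\infty(U,\T)\xrightarrow{\ \delta\ }\Omega^1(U,\mathrm{i}\R)\big)
&&\text{in degrees }1,0~, & \delta g&:=g\,\dd g^{-1}~,\\
\Obs(U)&:=\big(\Omega^{m-1}_\cc(U)\xrightarrow{\ \delta^*\ }\Omega^m_{\cc,\Z}(U)\big)
&&\text{in degrees }0,-1~, & \delta^*\varphi&:=\dd\varphi~.
\end{align}
\end{subequations}
Here $\Omega^m_{\cc,\Z}(U)$ is the group of compactly supported $m$-forms whose integral is an integer. Pull-back makes $\Conf$ a contravariant functor and push-forward makes $\Obs$ a covariant one. We encode the local pairing as the map $j:\Conf(U)\to\Obs(U)^\vee$ given by
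\begin{equation}
j(A)(\varphi):=\exp\int_U A\wedge\varphi~,\qquad
j(g)(\chi):=\exp\int_U\log(g)\,\chi~.
\end{equation}
A smooth logarithm exists because $U$ is contractible, and its choice is irrelevant because $\int_U\chi\in\Z$.

The map $j$ is an \emph{injective natural chain map}. Naturality is the change of variables formula, and $j(\delta g)(\varphi)=j(g)(\dd\varphi)$ is Stokes' theorem. If $j(A)$ is trivial, then $\exp(t\int_UA\wedge\varphi)=1$ for all $t\in\R$ and all $\varphi$, so $A=0$. If $j(g)$ is trivial, then so is $j(\delta g)$. Hence $g$ is constant, and a form $\chi$ of integral $1$ shows that $g=1$.

\section{Homotopy limits and global configurations}\label{sec:conf}

From now on $U,V,W$ and $U_i$ denote elements of $\D(M)$. These sets form a basis of the topology of $M$, since they include all coordinate balls. Restrictions are left implicit, so that each equation is read on the common domain of its terms.

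\subsection{Homotopy limit and functoriality}\label{sub:holim}

Let $\X:\Contr^\op\to\Ch_{\geq0}(\Ab)$ be any functor concentrated in degrees $1$ and $0$. We shall need $\X=\Conf$ and $\X=\Obs^\vee$. The homotopy limit $\X^\ext(M)$ over $\D(M)^\op$ is defined by the Bousfield--Kan formula. Consider families of elements $a_{U_0\cdots U_p}\in\X(U_0)_q$, indexed by chains of strict inclusions $U_0\subset\dots\subset U_p$ and placed in degree $q-p$, with differential
\begin{equation}\label{eq:holim}
(\delta a)_{U_0\cdots U_p}:=\sum_{i=0}^p(-1)^i\,a_{U_0\cdots\widehat{U_i}\cdots U_p}+(-1)^p\,\delta\big(a_{U_0\cdots U_p}\big)~.
\end{equation}
The hat means omission, and the sum is absent for $p=0$. The complex $\X^\ext(M)$ is obtained by keeping only the cycles in degree $0$ and discarding the negative degrees.

Let us spell this out, writing $\X(U)_1$ multiplicatively. An element of degree $1$ is a family $k=(k_U)$ with $k_U\in\X(U)_1$. An element of degree $0$ is a pair $(A,g)$ of families $A_U\in\X(U)_0$ and $g_{UV}\in\X(U)_1$, for $U\subset V$, such that
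\begin{equation}\label{eq:cocycle}
A_V-A_U=\delta g_{UV}~,\qquad g_{UV}\,g_{VW}=g_{UW}
\end{equation}
for $U\subset V$ and $U\subset V\subset W$ respectively. We set $g_{UU}:=1$, so that \eqref{eq:cocycle} also holds for non-strict inclusions. There are no other degrees, and the differential is
\begin{equation}\label{eq:diff}
\delta k=\big((\delta k_U),(k_V/k_U)\big)~.
\end{equation}

A morphism $f:M\to M'$ in $\Man$ sends chains to chains, compatibly with omitting a term. Therefore $(f^*a)_{U_0\cdots U_p}:=\X(f)(a_{f(U_0)\cdots f(U_p)})$ is a chain map, and this makes $\X^\ext$ a functor on $\Man^\op$. Taking $\X=\Conf$ gives the first half of (I).

\subsection{Deligne complex and principal bundles}

The Deligne complex $\Del(M)$ of the cover $\D(M)$ is given by the same formulas \eqref{eq:cocycle} and \eqref{eq:diff} as $\Conf^\ext(M)$, except that $g_{UV}\in C^\infty(U\cap V,\T)$ is given for \emph{all} pairs and \eqref{eq:cocycle} is imposed for \emph{all} $U,V,W$. Forgetting the pairs with $U\not\subseteq V$ defines a chain map
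\begin{equation}
\psi:\Del(M)\longrightarrow\Conf^\ext(M)~,
\end{equation}
which we shall show is an isomorphism. It is the identity in degree $1$. It is injective in degree $0$, because a Deligne cocycle satisfies $g_{UV}=g_{WV}/g_{WU}$ on each $W\subseteq U\cap V$.

For surjectivity, let $(A,g)\in\Conf^\ext(M)_0$. We claim that there are functions $h_U:U\to\T$, not necessarily continuous, such that
\begin{equation}\label{eq:h}
g_{UV}=h_V/h_U\qquad\text{for all }U\subseteq V~.
\end{equation}
At a fixed point $x\in M$, these equations are closed conditions on the element $(h_U(x))$ of the compact space $\prod_{U\ni x}\T$. By \eqref{eq:cocycle}, any finitely many of them are solved by $h_U(x)=g_{WU}(x)$, where $W$ is a ball around $x$ inside all the sets involved. Hence they have a common solution. Choosing one for each $x$ proves the claim.

Now define $g_{UV}:=h_V/h_U$ for all pairs $U,V$. The second equation in \eqref{eq:cocycle} holds by cancellation. On each $W\subseteq U\cap V$, equation \eqref{eq:h} gives
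\begin{equation}\label{eq:smooth}
g_{UV}=g_{WV}/g_{WU}~.
\end{equation}
So $g_{UV}$ is smooth and $\delta g_{UV}=(A_V-A_W)-(A_U-A_W)=A_V-A_U$. We have found a preimage of $(A,g)$, and $\psi$ is an isomorphism.

It remains to identify the homology of $\Del(M)$. This is classical, but we include the argument. By \eqref{eq:diff}, a cycle of degree $1$ is a family of constant functions agreeing on overlaps, so $H_1(\Del(M))=H^0(M,\T)$.

Given a principal $\T$-bundle with connection form $\omega$, choose a smooth section $s_U$ over each contractible $U$. The equations $A_U=s_U^*\omega$ and $s_U=s_V\,g_{UV}$ define an element of $\Del(M)_0$, and replacing $s_U$ by $s_U\,k_U^{-1}$ adds $\delta k$ to it. Tensor products of bundles correspond to sums, so we obtain a homomorphism
\begin{equation}
\widehat H^2(M;\Z)\longrightarrow H_0(\Del(M))~.
\end{equation}
If a bundle lies in the kernel, its sections can be chosen so that all $A_U=0$ and all $g_{UV}=1$. They then form a global parallel section, which trivializes the bundle with its connection. To realize a given $(A,g)$, take the \emph{set} $M\times\T$ with the sections $s_U(x):=(x,h_U(x)^{-1})$, and declare the maps $(x,z)\mapsto s_U(x)\,z$ to be local trivializations. The transition functions are the smooth functions $g_{UV}$, so this is a principal bundle. By \eqref{eq:cocycle}, the forms $A_U+z^{-1}\dd z$ agree on overlaps and define the required connection. This proves (II).

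\subsection{Extension property}\label{sub:eta}

Let $\X$ be as in Subsection \ref{sub:holim} and let $M$ be contractible. We shall show that the natural chain map
\begin{equation}\label{eq:eta}
\eta^\X:\X(M)\longrightarrow\X^\ext(M)~,\qquad k\longmapsto(k|_U)~,\quad A\longmapsto\big((A|_U),1\big)
\end{equation}
is a quasi-isomorphism. Since $M\in\D(M)$, taking the component at $U=M$ is a chain map left inverse to $\eta^\X$. It suffices to see that its kernel is acyclic. This means that, for each $(A,g)$ with $A_M=0$, the equation $\delta k=(A,g)$ has exactly one solution with $k_M=1$. The component at $U\subset M$ forces $k_U=g_{UM}^{-1}$, and the equations \eqref{eq:cocycle} with largest set $M$ say precisely that this is a solution. Taking $\X=\Conf$ gives the first half of (III).

\section{Homotopy colimits and global observables}\label{sec:obs}

\subsection{Homotopy colimit and its dual}

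The Bousfield--Kan formula for $\Obs^\ext(M)$ starts from the direct sum of the groups $\Obs(U_0)_q$ over all chains $U_0\subset\dots\subset U_p$, placed in degree $q+p$. We write $y[U_0\cdots U_p]$ for an element of such a summand and leave extensions by zero implicit. The differential is
\begin{equation}\label{eq:hocolim}
\delta^*\big(y[U_0\cdots U_p]\big):=\sum_{i=0}^p(-1)^i\,y[U_0\cdots\widehat{U_i}\cdots U_p]+(-1)^p\,(\delta^*y)[U_0\cdots U_p]~,
\end{equation}
where again the sum is absent for $p=0$. The complex $\Obs^\ext(M)$ is obtained by dividing degree $0$ by the boundaries and discarding the positive degrees. The chain maps $f_*(y[U_0\cdots U_p]):=(f_*y)[f(U_0)\cdots f(U_p)]$ make $\Obs^\ext$ a functor on $\Man$, which completes (I).

A character $a$ of the direct sum is the same as a family of characters $a_{U_0\cdots U_p}(y):=a(y[U_0\cdots U_p])$. Under this identification the transpose of \eqref{eq:hocolim} is, term by term, the differential \eqref{eq:holim} for $\X=\Obs^\vee$, and the transpose of $f_*$ is $f^*$. The truncations also match, because a character is trivial on boundaries exactly when it is a cycle. Hence, naturally in $M$,
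\begin{equation}\label{eq:dual}
\Obs^\ext(M)^\vee=(\Obs^\vee)^\ext(M)~.
\end{equation}

\subsection{Extension property}

For contractible $M$, let $\zeta:\Obs^\ext(M)\to\Obs(M)$ be the natural chain map which sends $y[U]$ to $y$ and the summands with $p\geq1$ to zero. Under \eqref{eq:dual}, its dual is the map \eqref{eq:eta} for $\X=\Obs^\vee$. Thus $\zeta^\vee$ is a quasi-isomorphism, and therefore so is $\zeta$. This completes (III).

\subsection{Pairing and separation}

Applying the natural chain map $j:\Conf\to\Obs^\vee$ to every component of a family gives a natural chain map
\begin{equation}
j^\ext:\Conf^\ext(M)\longrightarrow(\Obs^\vee)^\ext(M)=\Obs^\ext(M)^\vee~,
\end{equation}
which is injective because $j$ is. This is statement (IV). Indeed, put $\langle F,B\rangle:=j^\ext(B)(F)$ when $F$ and $B$ have opposite degrees, and let all other degrees pair trivially. The chain map property and naturality then read
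\begin{equation}
\langle\delta^*F,B\rangle=\langle F,\delta B\rangle~,\qquad
\langle f_*F,B'\rangle=\langle F,f^*B'\rangle~,
\end{equation}
and injectivity says that the observables separate the configurations. The proof of (I)--(IV) is complete.

\subsection{Gauge invariant observables}

Statement (IV) concerns configurations before gauge equivalence is divided out. We shall show in addition that the gauge invariant observables $H_0(\Obs^\ext(M))$ separate $H_0(\Conf^\ext(M))\cong\widehat H^2(M;\Z)$. For other models of the observables, results of this kind are known from smooth Pontryagin duality \cite{HLZ03,BBSS19}.

Suppose that $B=(A,g)$ pairs trivially with $H_0(\Obs^\ext(M))$. By \eqref{eq:exact} and \eqref{eq:dual}, we have $j^\ext(B)=\delta\lambda$ for a family of characters $\lambda_U$ of $\Omega^m_{\cc,\Z}(U)$. In particular,
\begin{equation}
\lambda_U(\dd\varphi)=\exp\int_UA_U\wedge\varphi\qquad\text{for all }\varphi\in\Omega^{m-1}_\cc(U)~.
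\end{equation}
Taking $\varphi=t\,\dd\beta$ with $t\in\R$ and $\beta\in\Omega^{m-2}_\cc(U)$ gives $\dd A_U=0$. As $U$ is contractible, $A_U=\delta k_U$ for some $k_U\in C^\infty(U,\T)$. The character $\lambda_U/j(k_U)$ is then trivial on $\dd\Omega^{m-1}_\cc(U)$. On a connected oriented manifold this subgroup consists of all compactly supported $m$-forms of integral zero \cite[\S5]{BT82}. So the character has the form $\chi\mapsto c^{\int_U\chi}=j(c)(\chi)$ for a constant $c\in\T$. Absorbing $c$ into $k_U$, we obtain $\lambda=j^\ext(k)$. Injectivity of $j^\ext$ now gives $B=\delta k$, as required.

\appendix

\section{Comparison of conventions}\label{app}

Formula \eqref{eq:holim} is the total differential used in \cite[Appendix B.1]{BSS15}. In \cite[Appendix B.2]{BSS15} the faces of a chain are numbered starting from its largest set, which multiplies the sum in \eqref{eq:hocolim} by $(-1)^p$. The two total complexes are identified by multiplying the summand of $U_0\subset\dots\subset U_p$ by $(-1)^{p(p+1)/2}$. In the notation of that paper, this means $\iota_U(y)=y[U]$ and $\iota_{(U\subset V)}(y)=-y[UV]$.

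The presentation of $\Obs^\ext(M)$ given there was not used above, but it can be read off from \eqref{eq:hocolim}. With $\varphi\in\Omega_\cc^{m-1}(U)$ and $\chi\in\Omega^m_{\cc,\Z}(U)$, degree $-1$ consists of the sums of elements $\chi[U]$. Degree $0$ consists of the sums of elements $\varphi[U]$ and $\chi[UV]$, modulo the boundaries
\begin{equation}
\varphi[V]-\varphi[U]-(\dd\varphi)[UV]~,\qquad \chi[VW]-\chi[UW]+\chi[UV]~.
\end{equation}
Our pairing takes the values $j(k_U)(\chi)$, $j(A_U)(\varphi)$ and $j(g_{UV}^{-1})(\chi)$ on $\iota_U(\chi)$, $\iota_U(\varphi)$ and $\iota_{(U\subset V)}(\chi)$ respectively. It therefore coincides with the pairing of \cite[Section 4.5]{BSS15}.

\end{document}
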